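\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newcommand{\Din}{\mathscr{D}^-}
\newcommand{\Dout}{\mathscr{D}^+}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ug}{\underline{\gamma}}

\title{PageRank's possible tail exponents on sparse directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the tail exponents that PageRank can have on large sparse directed graphs with arbitrary degree correlations. Suppose that the in-degree and out-degree follow given power laws with tail exponents $\alpha,\beta>1$. We prove that a function of the damping factor $c$ is the reciprocal of the PageRank exponent of some locally convergent graph sequence if and only if it is nondecreasing, convex in $\log c$, and takes values between $(\beta-\alpha)^+/(\alpha(\beta-1))$ and $1$. We also give a complete characterization for graphs whose neighborhoods, up to any fixed radius, have exactly the same limiting distribution as in a directed configuration model. Within this class the Power-law Hypothesis is guaranteed if and only if $c\rho\le 1$, where $\rho$ is the supremum of the ratio of in-degree to out-degree. In particular, when this ratio is unbounded, the absence of degree-degree correlations up to any finite range does not imply the hypothesis for any damping factor.
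\end{abstract}

\section{Introduction}

PageRank \cite{BP} scores the vertices of a directed graph by how often they are visited by a random surfer. At each step the surfer follows a random outbound link with probability $c$, the damping factor, and otherwise restarts from a uniformly chosen vertex. Measurements on the Web \cite{PRU,BC} showed that these scores have a power-law tail with about the same exponent as the in-degree. The claim that this is a general feature of scale-free networks is known as the {\em Power-law Hypothesis}. The aim of this paper is to determine what the degrees of a large sparse graph, and the correlations among them, imply about the tail of PageRank.

The hypothesis was first established for stochastic recursions and trees \cite{LSV,VL,JO}, and then for the directed configuration model (DCM) \cite{CLO} and the inhomogeneous random digraph (IRD) \cite{LO}. Olvera-Cravioto \cite{OC} extended the analysis of both models to dependent in-degrees and out-degrees, and the largest ranks in the DCM were studied in \cite{CCPQ}. In these models the degrees of adjacent vertices are asymptotically independent. For general graphs, Garavaglia, van der Hofstad and Litvak \cite{GHL} proved that the PageRank distribution converges whenever the graph converges locally, and asked for conditions on the limit under which the hypothesis holds.

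It is now known that the hypothesis can fail in both directions. On directed preferential attachment graphs PageRank is heavier than the in-degree, with an exponent that depends on $c$ \cite{BO}; see also \cite{ABBP}. On undirected graphs it is bounded by the degree and can be much lighter, as shown by Henning, van der Hofstad and Litvak \cite{HHL}, who also treat directed graphs with a bounded ratio of in-degree to out-degree; see also \cite{BHHL}. However, these results do not say which exponents are possible. They also leave open whether the hypothesis follows from weak degree-degree correlations, as mean-field arguments suggest \cite{FBFM}.

Our main contributions answer these two questions. To describe them, write the tail of the limiting PageRank as $x^{-1/\gamma(c)}$, and those of the in-degree and out-degree as $x^{-\alpha}$ and $x^{-\beta}$. First, we show that for every locally convergent sequence of sparse directed graphs,
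\begin{equation}\label{eq:intro}
\gamma \text{ is nondecreasing and convex in } \log c, \qquad \frac{(\beta-\alpha)^+}{\alpha(\beta-1)}\le \gamma(c)\le 1,
\end{equation}
and that {\em there are no other restrictions}. Every function satisfying \eqref{eq:intro} occurs, for any prescribed in-degree and out-degree distributions with these exponents and a common mean.

Second, we fix the joint degree distribution and require that neighborhoods of radius $r$ be distributed exactly as in the DCM. We again identify all the possible functions $\gamma$, and the answer does not depend on $r\ge1$. Unless $c$ times the ratio of in-degree to out-degree is bounded by one, the hypothesis can fail on a graph with no degree-degree correlations, no clustering, and the same first $r$ power iterations as the DCM. A similar statement holds when the DCM is replaced by the IRD or by preferential attachment.

The restrictions \eqref{eq:intro} follow from H\"older's inequality, and most of the work is in the converse. We rewire edges inside regular, tree-like regions of a graph so as to concentrate rank at a prescribed rate without changing the neighborhood statistics. We then show that randomly matching the leftover half-edges creates no additional heavy tail. The first step borrows from the colored configuration model \cite{BoC} the idea of matching half-edges that see isomorphic neighborhoods. The second uses a version of the recursion for edge contributions in \cite{OC}.

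Section~\ref{S.Graphs} describes the graphs we consider, and Section~\ref{S.PageRank} defines PageRank and its tail index. The main theorems are stated in Section~\ref{S.Main} and illustrated in Section~\ref{S.Examples}. All the proofs are given in Section~\ref{S.Proofs}.

\section{Sparse directed graphs}\label{S.Graphs}

Our graphs are directed and may have loops and multiple edges. Vertex $v$ has $D_v^-$ inbound and $D_v^+$ outbound half-edges, and an edge is a matched pair of half-edges. Paths are directed and may repeat vertices, while distances ignore orientation. The ball $B_r(G,v)$ is the subgraph induced by the vertices within distance $r$ of $v$, rooted at $v$, with each vertex labeled by its pair of degrees in $G$.

\subsection{Network limits}

We use local convergence in the sense of Benjamini and Schramm \cite{BS,vdH}.

\begin{defn}
Let $\mu$ be the law of a rooted, connected, locally finite directed graph $(\mathcal G,\emptyset)$, whose root has degrees $(\Din,\Dout)$. Let $G_n$ be finite, possibly random, graphs and let $\xi$ be a uniformly chosen vertex of $G_n$. We write $G_n\to\mu$, and call $\mu$ a {\em network limit}, if $B_r(G_n,\xi)$ converges in distribution to $B_r(\mathcal G,\emptyset)$ for every $r$, and $E[D_\xi^\pm]\to E[\mathscr D^\pm]<\infty$. The law of $B_r(\mathcal G,\emptyset)$ is denoted $\mu_r$, and the law $F$ of $(\Din,\Dout)$ is the {\em degree law} of $\mu$.
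\end{defn}

Thus the degrees converge in the Kantorovich-Rubinstein metric $d_1$, as in \cite{OC}, and $E[\Din]=E[\Dout]$. Note that $\mu_1$ already determines the joint law of the degrees at the two ends of an edge, and so all degree-degree correlations, as well as the reciprocity and the local clustering.

We will use two standard facts. First, by taking disjoint unions of copies of finite graphs in suitable proportions, we can choose the $G_n$ to be deterministic with sizes tending to infinity. In that case we index them by their number of vertices $n$. For the same reason, a countable mixture of network limits with a common degree law is a network limit. Second, if the degrees are uniformly integrable, only $o(n)$ vertices lie within a fixed distance of a set of $o(n)$ vertices. It follows that any sequence whose degrees converge in $d_1$ has a convergent subsequence (see \cite{BLS}), and that almost surely every vertex of $\mathcal G$ has its degrees in the support of $F$.

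\subsection{The directed configuration model}

Let $F$ be a law on $\{0,1,\dots\}^2$ whose marginals have the same finite, positive mean. Take degree sequences with equal sums whose empirical laws converge to $F$ in $d_1$. The DCM matches the inbound and outbound half-edges uniformly at random, and it converges to a branching tree whose law we denote $\mu^F$. In this tree the root has degree law $F$. A vertex reached through one of its outbound (inbound) half-edges has degree law $F$ biased by $\Dout$ (by $\Din$), independently of everything explored before. We define
$$\rho=\sup\{i/j:\ j\ge1,\ P(\Din=i,\Dout=j)>0\}.$$

A ball is {\em $(i,j)$-regular} if it is a tree and all its labels equal $(i,j)$.

\begin{defn}
A network limit is {\em flexible} if there are pairs $(i,j)$, with $j\ge1$ and $i/j$ arbitrarily large, such that for every $L$ the ball $B_L(\mathcal G,\emptyset)$ is $(i,j)$-regular with positive probability.
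\end{defn}

The limit $\mu^F$ is flexible whenever $\rho=\infty$. The limits of the IRD (when a positive fraction of the vertices have both weights positive) and of linear preferential attachment \cite{BBCS} are also flexible, since they are branching trees with mixed Poisson in-degrees.

\section{PageRank}\label{S.PageRank}

For $c\in(0,1)$, the scale-free PageRank vector of a finite graph solves
$$R_v=c\sum_{u\to v}\frac{R_u}{D_u^+}+1-c,$$
where the sum is over the inbound edges of $v$. As in \cite{OC}, we make no correction for dangling vertices; the usual one only multiplies all ranks by a common factor in $[1,(1-c)^{-1}]$. Let $z_k(v)$ be the sum of $\prod_{l<k}1/D^+_{v_l}$ over all paths $v_0\to\dots\to v_k=v$, with $z_0\equiv1$. Then $R_v=(1-c)\sum_k c^kz_k(v)$, and the average of $z_k$ over the vertices is at most one.

\subsection{The limiting distribution and its index}

On a network limit, set $Z_k=z_k(\emptyset)$ and
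$$\cR(c)=(1-c)\sum_{k=0}^\infty c^kZ_k .$$
Fatou's lemma gives $E[Z_k]\le1$. By Theorem~2.1 in \cite{GHL}, if $G_n\to\mu$ then $R_\xi$ converges in distribution to $\cR(c)$.

The upper and lower {\em indices} of a random variable $X\ge0$ are
$$\gamma(X)=\limsup_{x\to\infty}\frac{\log x}{-\log P(X>x)},\qquad \ug(X)=\liminf_{x\to\infty}\frac{\log x}{-\log P(X>x)}.$$
Equivalently, $\gamma(X)=\inf\{1/p:\ p>0,\ E[X^p]<\infty\}$. If both indices equal $\gamma$, we say that $X$ {\em follows a power law with index $\gamma$}, or with exponent $1/\gamma$. This means that $P(X>x)=x^{-1/\gamma+o(1)}$, where $\gamma=0$ stands for decay faster than any power. Our power laws are therefore on the logarithmic scale, which is coarser than the regular variation obtained for specific models in \cite{OC}. We write $\gamma_\mu(c)$ and $\ug_\mu(c)$ for the indices of $\cR(c)$ under $\mu$.

\begin{defn}
A function $\gamma:(0,1)\to[0,1]$ is {\em admissible} if $y\mapsto\gamma(e^y)$ is nondecreasing and convex on $(-\infty,0)$. A network limit $\mu$ {\em realizes} $\gamma$ if $\ug_\mu(c)=\gamma_\mu(c)=\gamma(c)$ for all $c\in(0,1)$.
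\end{defn}

\section{The power law behavior of PageRank}\label{S.Main}

We make the following assumption throughout, although Theorem~\ref{T.Flexible} does not need it.

\begin{assumption}\label{A}
$\Din$ and $\Dout$ have the same mean and follow power laws with exponents $\alpha\in(1,\infty)$ and $\beta\in(1,\infty]$, respectively.
\end{assumption}

The Power-law Hypothesis states that $\cR(c)$ follows a power law with index $1/\alpha$. Define
$$\gamma_{\min}=\frac{(\beta-\alpha)^+}{\alpha(\beta-1)},\qquad
\gamma_{\max}(c)=\begin{cases}1/\alpha, & c\rho\le1,\\[1mm] \dfrac1\alpha+\Big(1-\dfrac1\alpha\Big)\dfrac{\log(c\rho)}{\log\rho}, & 1<c\rho<\infty,\\[2mm] 1,&\rho=\infty,\end{cases}$$
with $\gamma_{\min}=1/\alpha$ if $\beta=\infty$. Our first theorem gives restrictions that hold for every wiring.

\begin{theo}\label{T.Bounds}
For every network limit $\mu$, the function $\gamma_\mu$ is admissible and
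$$\gamma_{\min}\le\gamma_\mu(c)\le\gamma_{\max}(c),\qquad 0<c<1.$$
\end{theo}

The lower bound extends one given in \cite{GHL} for bounded out-degrees, and the case $c\rho<1$ of the upper bound is closely related to the bounded-ratio result in \cite{HHL}. We now state the first of our two characterizations, in which only the marginal degree distributions are prescribed.

\begin{theo}\label{T.Marginals}
Fix in-degree and out-degree distributions satisfying Assumption~\ref{A}. For a function $\gamma$ on $(0,1)$, the following are equivalent:
\begin{itemize}
\item[i)] $\gamma=\gamma_\mu$ for some network limit $\mu$ with these marginal degree distributions.
\item[ii)] $\gamma$ is admissible and $\gamma\ge\gamma_{\min}$.
\item[iii)] $\gamma$ is realized by a network limit in which $\Din$ and $\Dout$ are independent and have these distributions.
\end{itemize}
\end{theo}

In the second characterization the joint degree law is prescribed, and all correlations up to distance $r$ are ruled out.

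\begin{theo}\label{T.Neutral}
Fix a degree law $F$ satisfying Assumption~\ref{A}, and fix $r\ge1$. For a function $\gamma$ on $(0,1)$, the following are equivalent:
\begin{itemize}
\item[i)] $\gamma=\gamma_\mu$ for some network limit $\mu$ with $\mu_r=\mu^F_r$.
\item[ii)] $\gamma$ is admissible and $1/\alpha\le\gamma\le\gamma_{\max}$.
\item[iii)] $\gamma$ is realized by a network limit $\mu$ with $\mu_r=\mu_r^F$.
\end{itemize}
Moreover, the Power-law Hypothesis holds at $c$ for all $\mu$ with $\mu_r=\mu^F_r$ if and only if $c\rho\le1$.
\end{theo}

In particular, $\gamma_{\max}$ is attained for every $F$. The next result shows that other patterns of local correlations do not guarantee the hypothesis either.

\begin{theo}\label{T.Flexible}
Let $\mu$ be a flexible network limit and let $r\ge1$.
\begin{itemize}
\item[a.)] Every admissible $\gamma\ge\gamma_\mu$, including $\gamma\equiv1$, is realized by a network limit $\mu'$ with $\mu'_r=\mu_r$.
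\item[b.)] Let $G_n\to\mu$ be deterministic, and fix $c\in(0,1)$, $\epsilon>0$ and $\gamma_*\in(\gamma_\mu(c),1)$. One can randomly rematch the half-edges of at most $\epsilon n$ edges of $G_n$ so that, along a subsequence, the new graphs converge to a limit $\mu'$ with $\mu_r'=\mu_r$ under which $\cR(c)$ follows a power law with index $\gamma_*$.
\end{itemize}
\end{theo}

\begin{remark}
The equality $\mu_r'=\mu_r$ is exact, so it preserves the statistics of rare, high-degree vertices as well as those of typical ones. Since $\cR(c)$ dominates a multiple of $Z_r$, the law $\mu_r$ can force PageRank to have a heavy tail. For flexible limits, it can never force an index smaller than one. The graphs that realize a general admissible function are disjoint unions of rewired graphs; no unions are used in part (b).
\end{remark}

When $\rho=\infty$, the upper bound in Theorem~\ref{T.Bounds} says nothing beyond $E[\cR(c)]<\infty$. Our last theorem shows that $\alpha$ and $c$ still control the tail, through a logarithmic factor.

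\begin{theo}\label{T.Endpoint}
Suppose that $P(\Din>x)=O(x^{-\alpha})$, and let $\nu(c)=\log(1/c)/\log(\alpha/(\alpha-1))$. Then, for every network limit and every $c\in(0,1)$,
$$\limsup_{x\to\infty}\,x(\log x)^{\nu(c)}P(\cR(c)>x)<\infty .$$
If in addition $\liminf_{x\to\infty}x^\alpha P(\Din>x)>0$, and $\Din$ and $\Dout$ are independent, then there is a network limit with this degree law for which the above limit superior is positive for every $c$.
\end{theo}

\section{Examples}\label{S.Examples}

\begin{example}
The degree exponents reported for the Web in \cite{Broder} are $\alpha\approx1.1$ and $\beta\approx1.7$. By Theorem~\ref{T.Bounds}, $1/\gamma_\mu(c)$ lies between $1$ and $1.29$ for {\em every} wiring with these exponents and every damping factor. Rough agreement with the hypothesis on the Web therefore says little about its structure. For $(\alpha,\beta)=(1.5,2.5)$, the values simulated in \cite{OC}, the possible exponents fill the interval $[1,2.25]$.
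\end{example}

\begin{example}
For preferential attachment with out-degree $m$ and offset $\delta\ge0$, the index found in \cite{BO} is $(1+(m+\delta)c/m)/(2+\delta/m)$, which is strictly convex in $\log c$. The DCM has a constant index. Convexity also shows that, on any network limit, if two different damping factors give the same index, then all smaller ones give that index too.
\end{example}

\begin{example}
Suppose that $\alpha=2$, $\rho=2$ and $c=0.85$. The DCM has PageRank exponent $2$. By Theorem~\ref{T.Neutral}, graphs with the same neighborhoods of radius $r$ have every exponent from $2$ down to $1/\gamma_{\max}(0.85)\approx1.13$, however large $r$ is.
\end{example}

\section{Proofs}\label{S.Proofs}

We first prove the general bounds, then develop the two tools used in the constructions, and finally combine them. We work with $U_v=R_v/(1-c)$ and $\cU(c)=\cR(c)/(1-c)$. The {\em weight} of a path $v_0\to\dots\to v_k$ is $\prod_{l<k}c/D^+_{v_l}$, so that $U_v$ is the total weight of the paths ending at $v$. For a function $f$ on $n$ vertices we write $\|f\|_p=(n^{-1}\sum_v|f_v|^p)^{1/p}$. We will repeatedly use H\"older's inequality in the form
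\begin{equation}\label{eq:Holder}
\|X^\theta Y^{1-\theta}\|_p\le\|X\|_{p_1}^\theta\|Y\|_{p_2}^{1-\theta},\qquad \frac1p=\frac\theta{p_1}+\frac{1-\theta}{p_2},\quad 0<\theta<1,
\end{equation}
which implies that $\gamma(X^\theta Y^{1-\theta})\le\theta\gamma(X)+(1-\theta)\gamma(Y)$.

\subsection{Proof of Theorem~\ref{T.Bounds}}

Since $\cU(c)=\sum_kc^kZ_k$ is nondecreasing in $c$ and has finite mean, $\gamma_\mu$ is nondecreasing and at most one. H\"older's inequality for series gives $\cU(c_1^\theta c_2^{1-\theta})\le\cU(c_1)^\theta\,\cU(c_2)^{1-\theta}$. By \eqref{eq:Holder}, $\gamma_\mu$ is convex in $\log c$.

For the lower bound, fix $1<b<\beta$ and let $S=\sum_{u\to\emptyset}(D_u^+)^{b-1}$. In a finite graph, $\sum_v\sum_{u\to v}f(D_u^+)=\sum_uD_u^+f(D_u^+)$. Apply this to $f(d)=(d\wedge M)^{b-1}$, let $n\to\infty$ using Fatou's lemma on the left and $d_1$ convergence on the right, and then let $M\to\infty$. This gives $E[S]\le E[(\Dout)^b]<\infty$. With $\theta=(b-1)/b$,
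$$\Din=\sum_{u\to\emptyset}(1/D_u^+)^{\theta}\big((D_u^+)^{b-1}\big)^{1-\theta}\le Z_1^\theta S^{1-\theta}.$$
Hence $1/\alpha\le\theta\gamma_\mu(c)+1-\theta$, that is, $\gamma_\mu(c)\ge(b-\alpha)/(\alpha(b-1))$. Now let $b\uparrow\beta$.

For the upper bound we may assume that $\rho<\infty$. Almost surely, every vertex $u$ with $D_u^+\ge1$ satisfies $D_u^-\le\rho D_u^+$. Since $z_k(v)=\sum_{u\to v}z_{k-1}(u)/D_u^+$, induction gives $z_k(v)\le\rho^{k-1}D_v^-$ for $k\ge1$. For $1<q<\alpha$, $0<\theta<1$ and $1/p=\theta+(1-\theta)/q$, we obtain from \eqref{eq:Holder} that
$$\|Z_k\|_p\le\|Z_k\|_1^\theta\|Z_k\|_q^{1-\theta}\le\big(\rho^{k-1}\|\Din\|_q\big)^{1-\theta}.$$
So $\|\cU(c)\|_p<\infty$ whenever $c\rho^{1-\theta}<1$. This holds for every $\theta$ if $c\rho\le1$, and for $\theta>\log(c\rho)/\log\rho$ otherwise. Letting $q\uparrow\alpha$ and letting $\theta$ decrease to its infimum completes the proof. \qed

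\subsection{Completing a graph at random}

We begin with a form of Rosenthal's inequality \cite{Ros} whose leading constant is close to one.

\begin{lemma}\label{L.Ros}
For $p>1$ and $\epsilon>0$ there exists $K<\infty$ such that every finite sum $S=\sum_hW_h$ of independent nonnegative random variables in $L^p$ satisfies
$$E[S^p]\le(1+\epsilon)\sum_hE[W_h^p]+K(E[S])^p.$$
\end{lemma}

\begin{proof}
For $\epsilon'>0$ there is a $K_1$ such that $(x+y)^{p-1}\le(1+\epsilon')x^{p-1}+K_1y^{p-1}$ for all $x,y\ge0$. Since $W_h$ is independent of $S-W_h\le S$,
$$E[S^p]=\sum_hE[W_hS^{p-1}]\le(1+\epsilon')\sum_hE[W_h^p]+K_1E[S]\,E[S^{p-1}].$$
By the inequalities of Jensen and Young, the last term is at most $\epsilon'E[S^p]+K_2(E[S])^p$. Rearrange and take $\epsilon'$ small.
\end{proof}

A {\em partial graph} $H$ is one in which some half-edges, equally many of each orientation, are left unmatched. These are called {\em open}, and they count towards the degrees. The {\em completion} of $H$ is obtained by matching them uniformly at random.

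A path is {\em $M$-small} if it has at most $M$ edges and all its vertices have both degrees at most $M$. Let $U_v^M(G)$ be the total weight of the $M$-small paths of $G$ that end at $v$. This is a bounded function of $B_M(G,v)$, and it increases to $U_v$ as $M\to\infty$. Hence, if $G_n\to\mu$,
\begin{equation}\label{eq:trunc}
E[\cU(c)^p]=\sup_M\lim_{n\to\infty}E\big[U_\xi^M(G_n)^p\big].
\end{equation}
In a partial graph $H$, let $g(x,v)$ be the total weight of the $M$-small paths from $x$ to $v$, including paths of length zero. For an open inbound half-edge $h$ at $x$, write $g(h,v)=g(x,v)$. Define
$$a_v=\sum_xg(x,v),\qquad b_v=a_v+\sum_{h}g(h,v),$$
where the second sum is over the open inbound half-edges.

\begin{lemma}\label{L.Completion}
Let $H_n$ be partial graphs on $n$ vertices, possibly random, with at least $\delta n$ open inbound half-edges, where $\delta>0$. Suppose that their completions $G_n'$ converge to $\mu'$. Fix $c\in(0,1)$ and $p>1$. Suppose there is a constant $B$ such that, for every $M$, we have $\|b\|_p\le B$ for all large $n$ and all realizations of $H_n$. Then $E[\cU(c)^p]<\infty$ under $\mu'$.
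\end{lemma}

\begin{proof}
Fix $M$, take $n$ large and condition on $H_n$. Let $\Lambda\ge\delta n$ be the number of open half-edges of each orientation. Let $\eta$ be the vertex that owns a uniformly chosen open outbound half-edge, and set
$$A=\frac{c\,a_\eta}{D_\eta^+},\qquad C_h=\frac{c\,g(h,\eta)}{D^+_\eta}.$$
Define $Y_0=0$ and
$$Y_{t+1}\stackrel{\mathcal D}{=}A+\sum_hC_hY_{t,h},$$
where the $Y_{t,h}$ are i.i.d.~copies of $Y_t$, independent of $\eta$. We will bound the moments of $Y_t$ and then compare $Y_M$ with the graph.

Start a walk at the owner of $h$. At each step it picks a uniform outbound half-edge, and it stops when it picks an open one or reaches a vertex with out-degree zero. If $e$ is an open outbound half-edge at $v$, then $g(h,v)/D_v^+$ is at most the probability that the walk stops by picking $e$. These probabilities sum to at most one over $e$. Therefore $C_h\le c$ and $E[C_h]\le c/\Lambda$, which gives
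$$E\Big[\sum_hC_h\Big]\le c,\qquad E\Big[\sum_hC_h^p\Big]\le c^p.$$
Furthermore,
$$E\Big[\Big(A+\sum_hC_h\Big)^p\Big]\le\frac1\Lambda\sum_{v:D_v^+\ge1}D_v^+\Big(\frac{b_v}{D_v^+}\Big)^p\le\frac{B^p}{\delta}.$$
It follows that $E[Y_t]\le y:=B\delta^{-1/p}/(1-c)$ for all $t$. Choose $\epsilon$ with $(1+\epsilon)c^p<1$ and apply Lemma~\ref{L.Ros} conditionally on $\eta$, treating $A$ as one of the summands:
$$E[Y_{t+1}^p]\le(1+\epsilon)c^pE[Y_t^p]+\big(1+\epsilon+K(1\vee y)^p\big)B^p/\delta .$$
Hence $\sup_t\|Y_t\|_p\le K'$, where $K'\ge1$ depends only on $B,\delta,c$ and $p$.

Say that $h$ is {\em relevant} to $v$ if $g(h,v)>0$. The number of half-edges relevant to a given vertex is bounded in terms of $M$. So is the number of open outbound half-edges whose owner has a given $h$ as a relevant half-edge. Reveal the partners of the half-edges relevant to $\xi$, then the partners of the half-edges relevant to their owners, and continue for $M$ rounds. The number of steps is bounded in terms of $M$.

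This exploration can be coupled with one in which the partners are drawn independently and uniformly. The two agree unless an outbound half-edge is drawn twice or an inbound half-edge is encountered twice, and by the bounds just given this has probability $O(1/\Lambda)$. An $M$-small path of $G_n'$ consists of $M$-small paths of $H_n$ joined by at most $M$ edges of the random matching. So, when the explorations agree,
$$U^M_\xi(G_n')\le a_\xi+\sum_hg(h,\xi)Y_{M,h},$$
with the $Y_{M,h}$ independent of $\xi$. By Minkowski's inequality given $\xi$, the right-hand side has $L^p$ norm at most $K'\|b\|_p\le K'B$. Since $U^M_\xi$ is bounded, $E[U^M_\xi(G_n')^p]\le(K'B)^p+o(1)$. The bound does not depend on $M$, and \eqref{eq:trunc} completes the proof.
\end{proof}

\begin{lemma}\label{L.DCM}
If $\mu_1=\mu_1^F$, then $\ug_\mu\ge1/\alpha$. Moreover, $\mu^F$ realizes the constant function $1/\alpha$.
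\end{lemma}

\begin{proof}
The variable $Z_1$ is a function of the ball of radius one. Under $\mu^F_1$ it is a sum of $\Din$ positive i.i.d.~terms that are independent of $\Din$. By the law of large numbers there is a $\delta>0$ such that $P(Z_1>\delta x)\ge P(\Din>x)/2$ for large $x$, which proves the first claim. The DCM is the completion of the partial graph with no edges, for which $b_v\le(1+D_v^-)1(D_v^-\le M)$. Lemma~\ref{L.Completion} therefore applies for all $1<p<\alpha$, with $B=2+\|\Din\|_p$.
\end{proof}

\subsection{Rewiring without changing neighborhoods}

For $0<\sigma<\tau$, define
$$\ell_{\sigma,\tau}(c)=\frac{(\sigma+\log c)^+}{\tau}.$$
The following proposition produces these piecewise linear indices.

\begin{prop}\label{P.Rewire}
Let $G_n\to\mu$ be deterministic. Let $i>j\ge1$ be such that, under $\mu$, the ball of each radius is $(i,j)$-regular with positive probability. Fix $r\ge1$, $\epsilon>0$ and $0<\sigma<\tau$ with $\sigma\le\log(i/j)$, and write $\ell=\ell_{\sigma,\tau}$.
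\begin{itemize}
\item[a.)] One can rematch at most $\epsilon n$ edges of $G_n$ so that the resulting random graphs $G_n'$ converge, along a subsequence, to a limit $\mu'$ with $\mu'_r=\mu_r$ and
$$\ell\le\ug_{\mu'}\le\gamma_{\mu'}\le\gamma_\mu\vee\ell .$$
\item[b.)] If $\mu=\mu^F$, the rematching can instead be chosen so that $\mu'_r=\mu_r$ and $\mu'$ realizes $1/\alpha+(1-1/\alpha)\ell$.
\end{itemize}
\end{prop}

\begin{proof}
Let $L=3r+1$. Call a vertex {\em regular} if its ball of radius $L$ in $G_n$ is $(i,j)$-regular, and call it a {\em core} vertex if the same is true for radius $L+1$. All the neighbors of a core vertex are regular, and core vertices have positive limiting density. We will only rematch edges whose endpoints are both regular. Below, $T_n\to\infty$ slowly enough that each of the asymptotic counts we use is valid for all $t\le T_n$.

\medskip\noindent{\bf Step 1: the layers.}
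Set $\Pi_0=1$. Recursively, let $m_t=j$ if $\Pi_t\ge e^{\sigma(t+1)}$ and $m_t=i$ otherwise, and put $\Pi_{t+1}=\Pi_tm_t/j$. Since $e^\sigma\le i/j$, induction gives
$$e^{\sigma t}\le\Pi_t<(i/j)e^{\sigma t}.$$
Define $\kappa=(1-e^{-(\tau-\sigma)})/2$ and $s_t=s_0(1-2\kappa)^t/\Pi_t$, where $s_0>0$ is small. Then
\begin{equation}\label{eq:st}
(j/i)s_0e^{-\tau t}\le s_t\le s_0e^{-\tau t},\qquad m_ts_{t+1}=(1-2\kappa)js_t,\qquad s_{t+1}\le(1-2\kappa)s_t.
\end{equation}
Choose disjoint sets $V_0,\dots,V_{T_n}$ of core vertices with $|V_t|=\lfloor s_tn\rfloor$, and cut every edge incident to them into its two half-edges. For $t<T_n$, select $m_t$ inbound half-edges at each vertex of $V_{t+1}$, select $m_t|V_{t+1}|$ outbound half-edges in $V_t$, and match the two sets uniformly at random. By \eqref{eq:st} this is possible, and it leaves at least $\kappa s_tn$ unused outbound half-edges in each $V_t$.

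The paths within the layers that end at a given vertex of $V_t$ have total weight $u_t=\sum_{l=0}^tc^{t-l}\Pi_t/\Pi_l$, which satisfies
\begin{equation}\label{eq:ut}
e^{\tau\ell(c)t}\le u_t\le i(t+1)e^{\tau\ell(c)t}.
\end{equation}

\medskip\noindent{\bf Step 2: the hubs.}
This step is used only in part (b); in part (a) we set $S_t=\emptyset$ for all $t$. Let $v$ be a vertex whose degrees differ from $(i,j)$. An edge $y\to x$ of $G_n$ is a {\em port} of $v$ if:
\begin{itemize}
\item $x$ and $y$ are regular;
\item there is a path from $x$ to $v$ with $L+1$ edges;
\item $v$ is the only vertex within distance $L+1$ of $x$ whose degrees differ from $(i,j)$.
\end{itemize}
Different vertices have no ports in common. The vertices after $x$ on the path are within distance $L$ of $v$, so they are not regular. Consequently, no edge of the path is ever cut, and $x$ is not a core vertex. The number $N(v)$ of ports of $v$, taken to be zero if $v$ has degrees $(i,j)$, is a function of $B_{2L+2}(G_n,v)$ and is at most $i^{L+1}D_v^-$.

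Under $\mu^F$, the inbound edges of the root lead to i.i.d.~subtrees. With some probability $\pi_0>0$, all the vertices of such a subtree within distance $2L+2$ of the root have degrees $(i,j)$. If this happens and $\Din>i$, the subtree contains a port of the root. Given $\Din=d>i$, the number $N$ of ports of the root thus dominates a Binomial$(d,\pi_0)$ variable. Together with the upper bound on $N$, this gives $P(N\ge x)=x^{-\alpha+o(1)}$.

Take $s_0\le P(N\ge1)$, and let $x_t$ be the largest integer $x$ with $xP(N\ge x)\ge s_t$. Then $x_t$ is nondecreasing and, by \eqref{eq:st},
\begin{equation}\label{eq:xt}
x_t=e^{\tau t/(\alpha-1)+o(t)},\qquad \sum_{l\ge t}\frac{\kappa s_l}{x_l}\le\frac{s_t}{2x_t}\le\frac12P(N\ge x_t).
\end{equation}
Working down from $t=T_n$ to $t=0$, we can therefore choose disjoint sets of $\lfloor\kappa s_tn/x_t\rfloor$ vertices with at least $x_t$ ports each. We call them the hubs of level $t$. Select $x_t$ ports of each such hub, and let $S_t$ be the set of selected ports, so that $|S_t|\le\kappa s_tn$. Cut the edges of $S_t$, if they have not been cut already. Match their inbound half-edges uniformly at random to a fixed set of $|S_t|$ unused outbound half-edges of $V_t$.

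\medskip\noindent{\bf Step 3: the completion.}
Let $H_n$ be the partial graph built so far and let $G_n'$ be its completion. All the inbound half-edges of $V_0$ are open in $H_n$, so Lemma~\ref{L.Completion} is available with $\delta=s_0/2$. The number of cut edges is at most $(i+j+1)n\sum_ts_t$, which is below $\epsilon n$ if $s_0$ is small. The degrees have not changed, so we can pass to a subsequence along which $G_n'\to\mu'$. Note that the new edges come from independent uniform matchings between deterministic sets of half-edges, and that each of these sets has at least $\sqrt n$ elements.

\medskip\noindent{\bf Step 4: neighborhoods are preserved.}
Let $X$ be the set of endpoints of cut edges, all of which are regular. If a vertex $w$ is at distance more than $r$ from $X$ in $G_n$, then $B_r(G_n',w)=B_r(G_n,w)$. Otherwise $B_r(G_n,w)$ is $(i,j)$-regular. We claim that in this case $B_r(G_n',w)$ is also $(i,j)$-regular with probability $1-O(n^{-1/2})$, uniformly in $w$.

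Explore $B_r(G_n',w)$, revealing the new partner of every cut half-edge found at one of its vertices. Call $w$ and the owners of these partners {\em entry vertices}. Each entry vertex is within distance $r$ of $X$ in $G_n$, so its ball of radius $2r+1$ in $G_n$ is $(i,j)$-regular. Each vertex of $B_r(G_n',w)$ is joined to an entry vertex by at most $r$ uncut edges, and so it has degrees $(i,j)$. In particular, only a bounded number of partners are revealed.

It follows that, with probability $1-O(n^{-1/2})$, every entry vertex is at distance more than $2r+1$ in $G_n$ from all the earlier ones. On this event, the balls of radius $r$ in $G_n$ around the entry vertices are disjoint trees with no edges of $G_n$ between them. Each revealed edge joins one of these trees to a new one. Hence $B_r(G_n',w)$ is a tree, which proves the claim. All $(i,j)$-regular balls of radius $r$ are isomorphic, and we conclude that $\mu_r'=\mu_r$.

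\medskip\noindent{\bf Step 5: lower bounds.}
Every vertex of $V_t$ has $U_v\ge u_t$ in $G_n'$. Since $U_\xi$ converges in distribution, $P(\cU(c)\ge u_t)\ge s_t$ under $\mu'$ for every $t$. By \eqref{eq:st} and \eqref{eq:ut}, $\ug_{\mu'}(c)\ge\ell(c)$.

In part (b), each selected port of a hub of level $t$ leads from $V_t$ to the hub through $L+2$ edges, all leaving vertices of out-degree $j$. Therefore
$$P\big(\cU(c)\ge x_tu_t(c/j)^{L+2}\big)\ge\kappa s_t/x_t .$$
By \eqref{eq:st}--\eqref{eq:xt}, the threshold on the left is $\exp\{\tau t(\ell(c)+1/(\alpha-1))+o(t)\}$ and the right-hand side is $\exp\{-\tau t\alpha/(\alpha-1)+o(t)\}$. This gives $\ug_{\mu'}(c)\ge1/\alpha+(1-1/\alpha)\ell(c)$.

\medskip\noindent{\bf Step 6: upper bounds.}
The open inbound half-edges of $H_n$ belong to vertices of in-degree $i$, so $b\le(1+i)a$. No edge of $H_n$ enters the layers from outside. Thus a path of $H_n$ either uses only uncut edges, or stays within the layers, or leaves some $V_t$ through a port in $S_t$ and uses only uncut edges afterwards. Let $W_t(v)$ be the sum, over the ports $y\to x$ in $S_t$, of the total weight of the $M$-small paths from $x$ to $v$ in $G_n$. Then
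\begin{equation}\label{eq:a}
a_v\le U_v^M(G_n)+\sum_tu_t1(v\in V_t)+\sum_tu_tW_t(v).
\end{equation}

In part (a) the last sum vanishes. If $\gamma_\mu(c)\vee\ell(c)<1/p<1$, then \eqref{eq:trunc} and \eqref{eq:a} give, for every $M$ and all large $n$,
$$\|a\|_p\le1+\|\cU(c)\|_p+\sum_{t\ge0}u_ts_t^{1/p},$$
where $\|\cU(c)\|_p$ is computed under $\mu$. This is finite by \eqref{eq:st} and \eqref{eq:ut}. Lemma~\ref{L.Completion} yields $\gamma_{\mu'}(c)\le\gamma_\mu(c)\vee\ell(c)$, an inequality that is trivial when its right-hand side equals one.

In part (b), take $1<q<\alpha$, $\ell(c)<\theta<1$ and $1/p=\theta+(1-\theta)/q$. By Lemma~\ref{L.DCM} and \eqref{eq:trunc}, there is a constant $K\ge1$, independent of $M$, with $\|U^M(G_n)\|_q\le K$ for all large $n$. We have $W_t\le iU^M(G_n)$. Also, the paths starting at any given vertex have total weight at most $1/(1-c)$, so $\|W_t\|_1\le s_t/(1-c)$. By \eqref{eq:Holder}, $\|W_t\|_p\le iKs_t^\theta/(1-c)$. Since $p\le q$ and $1/p\ge\theta$, \eqref{eq:a} gives
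$$\|a\|_p\le K+\Big(1+\frac{iK}{1-c}\Big)\sum_{t\ge0}u_ts_t^\theta<\infty .$$
Lemma~\ref{L.Completion} shows that $\gamma_{\mu'}(c)\le\theta+(1-\theta)/q$. Let $q\uparrow\alpha$ and $\theta\downarrow\ell(c)$ to complete the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{T.Neutral} and \ref{T.Flexible}}

Two more lemmas allow us to pass from the functions $\ell_{\sigma,\tau}$ to general admissible functions.

\begin{lemma}\label{L.Lines}
An admissible function $\phi\not\equiv0$ is the supremum of those $\ell_{\sigma,\tau}\le\phi$ that have rational $0<\sigma<\tau$. If $\phi(1/\rho)=0$ for some $\rho\in(1,\infty)$, the ones with $\sigma<\log\rho$ suffice.
\end{lemma}

\begin{proof}
Fix $c$ with $\phi(c)>0$, and let $a+by$ be a supporting line of $y\mapsto\phi(e^y)$ at $y=\log c$. Then $b\ge0$ and $0<a\le1$. Take rationals $a'\in(0,a)$ and $b'>b$, and set $\sigma=a'/b'$ and $\tau=1/b'$. Then $\sigma<\tau$ and $\ell_{\sigma,\tau}\le\phi$. Also, $\ell_{\sigma,\tau}(c)\to\phi(c)$ as $(a',b')\to(a,b)$. If $\phi(1/\rho)=0$, then $a\le b\log\rho$, and so $\sigma<\log\rho$.
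\end{proof}

\begin{lemma}\label{L.Mix}
Let $\gamma$ be admissible, and let $\{\mu^{(k)}\}$ be countably many network limits with a common law for the ball of radius $r$. If $\gamma_{\mu^{(k)}}\le\gamma$ for all $k$ and $\sup_k\ug_{\mu^{(k)}}=\gamma$, then some mixture of the $\mu^{(k)}$ realizes $\gamma$.
\end{lemma}

\begin{proof}
Enumerate the rational pairs $(c_l,p_l)\in(0,1)\times(0,\infty)$ with $p_l\gamma(c_l)<1$. Let $e_{k,l}<\infty$ be the expectation of $\cU(c_l)^{p_l}$ under $\mu^{(k)}$. Let $\mu'=\sum_kw_k\mu^{(k)}$, with $w_k$ proportional to $2^{-k}/(1+\max_{l\le k}e_{k,l})$. Then $\sum_kw_ke_{k,l}<\infty$ for every $l$, so $\gamma_{\mu'}(c)\le\gamma(c)$ for rational $c$. This extends to all $c$, because $\gamma_{\mu'}$ is nondecreasing and $\gamma$ is continuous. Finally, $w_k>0$ implies that $\ug_{\mu'}\ge\ug_{\mu^{(k)}}$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Flexible}]
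For part (a), if $\gamma\equiv0$ take $\mu'=\mu$. Otherwise, consider each function $\ell_{\sigma,\tau}\le\gamma$ from Lemma~\ref{L.Lines}. Flexibility provides a pair $(i,j)$ with $\log(i/j)\ge\sigma$. Proposition~\ref{P.Rewire}(a) then gives a limit whose ball of radius $r$ has law $\mu_r$ and whose indices lie between $\ell_{\sigma,\tau}$ and $\gamma$. Apply Lemma~\ref{L.Mix} to these limits.

For part (b), choose $\tau$ so large that $\sigma:=\gamma_*\tau+\log(1/c)<\tau$. Then $\ell_{\sigma,\tau}(c)=\gamma_*$, and Proposition~\ref{P.Rewire}(a) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Neutral}]
Clearly (iii) implies (i), and (i) implies (ii) by Theorem~\ref{T.Bounds} and Lemma~\ref{L.DCM}. Assume (ii), and let $\phi=(\gamma-1/\alpha)/(1-1/\alpha)$, which is admissible. If $\phi\equiv0$, then $\mu^F$ realizes $\gamma$. Otherwise $\rho>1$, and $\phi(1/\rho)=0$ if $\rho$ is finite.

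By Lemma~\ref{L.Lines}, $\phi$ is the supremum of countably many $\ell_{\sigma,\tau}$ with $\sigma<\log\rho$. For each of them there is a pair $(i,j)$ in the support of $F$ with $j\ge1$ and $\log(i/j)>\sigma$. Under $\mu^F$, balls of every radius are $(i,j)$-regular with positive probability. Proposition~\ref{P.Rewire}(b) and Lemma~\ref{L.Mix} now give (iii).

For the last statement, if $c\rho\le1$ then Theorem~\ref{T.Bounds} and Lemma~\ref{L.DCM} give $\ug_\mu(c)=\gamma_\mu(c)=1/\alpha$. If $c\rho>1$, the hypothesis fails for a limit that realizes the admissible function $\gamma_{\max}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T.Marginals}}

Clearly (iii) implies (i), and (i) implies (ii) by Theorem~\ref{T.Bounds}. Let $F$ be the product of the two marginals, for which $\rho=\infty$. By Theorem~\ref{T.Flexible}(a), it suffices to construct a flexible limit $\mu$ with degree law $F$ and $\gamma_\mu\le\gamma_{\min}$. If $\beta=\infty$ we can take $\mu^F$, so assume that $\beta<\infty$. The idea is to feed vertices of large in-degree from vertices of large out-degree.

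Choose $k_0$ with $P(\Din\le k_0)>0$. Let $y_t$ be the largest integer $y\ge1$ such that
\begin{equation}\label{eq:supply}
E[\Dout1(\Dout\ge y,\ \Din\le k_0)]\ge2E[\Din1(\Din\ge2^t)].
\end{equation}
The two sides are $y^{1-\beta+o(1)}$ and $2^{t(1-\alpha)+o(t)}$, respectively. Hence $y_t$ is well defined and nondecreasing for $t\ge t_0$, where we may assume that $2^{t_0}>k_0$, and
$$y_t=2^{t(\alpha-1)/(\beta-1)+o(t)}.$$

Take degree sequences with equal sums that converge to $F$ in $d_1$, and let $T_n\to\infty$ slowly. For each pair $(i,j)$, set aside $\lfloor e^{-i}n_{ij}\rfloor$ of the $n_{ij}$ vertices with these degrees. For $t_0\le t\le T_n$, call the remaining vertices with in-degree in $[2^t,2^{t+1})$ hubs of level $t$. Working down from $t=T_n$, match all the inbound half-edges of these hubs to unused outbound half-edges of vertices with $D^+\ge y_t$ and $D^-\le k_0$. This is possible by \eqref{eq:supply}. Let $H_n$ be the resulting partial graph, and let $\mu$ be a subsequential limit of its completion.

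Suppose that $(i,j)$ is in the support of $F$, with $i>k_0$ and $j\ge1$. The vertices of this type that were set aside have positive density, and all their half-edges are open. An exploration of any fixed depth finds a tree made of such vertices with probability bounded away from zero. Therefore $\mu$ is flexible, and Lemma~\ref{L.Completion} is available for some $\delta>0$.

Every path of $H_n$ has at most one edge. A hub of level $t$ has $b_v\le1+(1+k_0)2^{t+1}/y_t$. Every other vertex has $b_v\le1+D_v^-$, and $b_v=0$ if either degree of $v$ exceeds $M$. For each $M$, it follows that $\limsup_n\|b\|_p^p$ is at most
$$(1+2^{t_0})^p+E\big[e^{-\Din}(1+\Din)^p\big]+\sum_{t\ge t_0}P(\Din\ge2^t)\Big(1+\frac{(1+k_0)2^{t+1}}{y_t}\Big)^p .$$
The series converges when $p(\beta-\alpha)^+/(\beta-1)<\alpha$, that is, when $1/p>\gamma_{\min}$. Lemma~\ref{L.Completion} gives $\gamma_\mu\le\gamma_{\min}$. \qed

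\subsection{Proof of Theorem~\ref{T.Endpoint}}

Let $\theta=1-1/\alpha$, so that $\theta^{\nu(c)}=c$. For the upper bound we track the largest mass carried by a set of given size, in the spirit of Lov\'asz and Simonovits \cite{LS}. Let $G_n\to\mu$ be deterministic, and define for $s>0$
$$\Phi_k(s)=\limsup_{n\to\infty}\ \max_{|A|\le sn}\ \frac1n\sum_{v\in A}z_k(v).$$
If $|A|\le sn$, the set $A'$ of inbound neighbors of $A$ satisfies $|A'|\le y|A|+\sum_v(D_v^--y)^+$ for any $y>0$. Taking $y=s^{-1/\alpha}$ gives $|A'|\le Ks^\theta n$ for large $n$, where $K\ge1$ does not depend on $s$. Since $\sum_{v\in A}z_k(v)\le\sum_{u\in A'}z_{k-1}(u)$, we obtain $\Phi_k(s)\le\Phi_{k-1}(Ks^\theta)$. Starting from $\Phi_0(s)\le s$, this yields $\Phi_k(s)\le K^\alpha s^{\theta^k}$.

The set $\{v:R_v>x\}$ has at most $n/x$ elements. Summing $R_v$ over this set and letting $n\to\infty$, we find that
$$xP(\cR(c)>x)\le K^\alpha\sum_{k\ge0}c^kx^{-\theta^k}.$$
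For $x\ge e$, let $k_0=\lfloor\log\log x/\log(1/\theta)\rfloor$, so that $\theta^{k_0}\log x\ge1$. The last sum is at most
$$c^{k_0}\Big(\frac1{1-c}+\sum_{l\ge1}c^{-l}e^{-\theta^{-l}}\Big)=O\big((\log x)^{-\nu(c)}\big).$$

For the lower bound, choose $j\ge1$ and $\eta>0$ such that $P(\Din\ge x,\Dout=j)\ge4\eta x^{-\alpha}$ for all $x\ge1$. Starting from $x_0=1$ and a small $s_0\in(0,\eta]$, define
$$x_{t+1}=\big\lfloor(\eta/(js_t))^{1/(\alpha-1)}\big\rfloor,\qquad s_{t+1}=js_t/x_{t+1}.$$
Then $s_t\le\eta x_t^{-\alpha}$, and $s_{t+1}\le K's_t^{1/\theta}$ for a constant $K'$. If $s_0$ is small enough, it follows that $s_{t+1}\le s_t/2$ and $\log(1/s_t)\ge\theta^{-t}$. In particular,
$$\sum_{l\ge t}s_l\le\frac12P(\Din\ge x_t,\ \Dout=j).$$

Take degree sequences converging to $F$ in $d_1$, and let $T_n\to\infty$ slowly. Working down from $t=T_n$, choose disjoint sets $V_t$ of vertices with out-degree $j$ and in-degree at least $x_t$, of sizes $|V_0|=\lfloor s_0n\rfloor$ and $|V_{t+1}|=\lfloor j|V_t|/x_{t+1}\rfloor$. Give each vertex of $V_{t+1}$ exactly $x_{t+1}$ inbound edges from $V_t$. Match the remaining half-edges arbitrarily, and pass to a convergent subsequence.

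We have $|V_t|/n\to s_t$, and every $v\in V_t$ satisfies
$$U_v\ge c^t\prod_{l=1}^t(x_l/j)=c^ts_0/s_t=:y_t.$$
For large $t$ we have $\log y_t\ge\theta^{-t}/2$, and therefore
$$y_t(\log y_t)^{\nu(c)}P(\cU(c)\ge y_t)\ge y_t\,2^{-\nu(c)}c^{-t}s_t=2^{-\nu(c)}s_0>0 .$$
Since $y_t\to\infty$ and $\cR(c)=(1-c)\cU(c)$, this completes the proof. \qed

\end{document}
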